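\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\EE{\mathcal{E}}

\title[Exceptional polynomials with prescribed values]
{Exceptional polynomials with prescribed values, and conic bundles over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider polynomials over a finite field $\F_q$ of odd characteristic $p$ that permute an infinite algebraic extension of $\F_q$.

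We first show that they induce every degree preserving permutation of any finite set of Frobenius orbits and, when $p\nmid n$, every permutation of $\F_{q^n}$ that commutes with Frobenius. The case $n=1$ goes back to Carlitz.

Then we deduce an isogeny theorem for conic bundles: two relatively minimal conic bundles over $\P^1_{\F_q}$ have the same zeta function if and only if each is birational to a base change of odd degree of the other. They then have isomorphic Chow groups of zero-cycles over every field containing $\F_q$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This article is about the permutations induced by exceptional polynomials. Recall that a polynomial over a finite field $K$ is \emph{exceptional} when it permutes infinitely many finite extensions of $K$. Throughout, $k=\F_q$ is a finite field of characteristic $p$, and $\sigma:x\mapsto x^q$ is the Frobenius of $\overline{k}$.

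Exceptional polynomials form a very restricted class. The classical examples are the monomials, the Dickson polynomials, the additive polynomials and the sublinearized polynomials of Cohen \cite{cohen}. Fried, Guralnick and Saxl \cite{fgs} showed that few groups can be the monodromy group of an indecomposable one. We refer to \cite{fried} for a survey, and to \cite{dz,fan} for recent work on exceptional rational functions.

On the base field, however, these polynomials take arbitrary values. Carlitz \cite{carlitz} proved in 1953 that, for $q>2$, the affine maps and $x^{q-2}$ generate the symmetric group of $\F_q$. As Zieve points out \cite{zieve}, it follows that every permutation of $\F_q$ is induced by an exceptional polynomial.

An exceptional polynomial also permutes extensions of its field of coefficients, and one can ask which permutations it induces there. They must commute with $\sigma$. Carlitz and Hayes \cite{ch} described the group of permutations of $\F_{q^n}$ induced by arbitrary polynomials over $\F_q$; it is the whole centralizer of $\sigma$. The analogous question for polynomial automorphisms in several variables is studied in \cite{mr}. For exceptional polynomials we know of no earlier answer when $n>1$, nor of a place where the question is stated in this form. Note that Carlitz's theorem for $\F_{q^n}$ does not apply, since it uses coefficients in $\F_{q^n}$.

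Our first aim is to answer this question in odd characteristic.

\begin{theoremintro}\label{main}
Assume that $q$ is odd. Let $L\subset\overline{k}$ be an extension of $k$, finite or not, that admits a quadratic extension. Let $S\subset L$ be a finite set stable under $\sigma$, and $w:S\to L$ an injective map commuting with $\sigma$.
\begin{itemize}
\item[1.] There exists a separable $f\in k[x]$ that permutes $L$, such that $f(x)$ is conjugate to $w(x)$ over $k$ for all $x\in S$.
\item[2.] Assume that, for every multiple $d$ of $p$, some element of $\overline{k}$ of degree $d$ lies outside $S$. Then one can choose $f$ with $f(x)=w(x)$ for all $x\in S$.
\end{itemize}
In particular, when $p\nmid n$, every permutation of $\F_{q^n}$ commuting with $\sigma$ is induced by a polynomial of $\F_q[x]$ that is exceptional over $\F_{q^n}$.
\end{theoremintro}

The last sentence is the case where $S=\F_{q^n}$ and $L$ is the union of its extensions of odd degree. Some condition on $L$ is needed, since a separable polynomial that permutes $\overline{k}$ has degree one. Two points are left open: we do not treat even $q$, and we do not know whether the hypothesis in the second assertion can be removed.

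Our second aim is geometric. By a theorem of Tate, abelian varieties over a finite field with the same zeta function are isogenous. We prove an analogue for conic bundles, in which base changes of odd degree play the part of isogenies.

\begin{theoremintro}\label{isog}
Assume that $q$ is odd, and let $X\to\P^1$, $X'\to\P^1$ be relatively minimal conic bundles over $k$. The following are equivalent.
\begin{itemize}
\item[(i)] We have $Z(X,T)=Z(X',T)$.
\item[(ii)] For every $d$, the two bundles have singular fibers over the same number of closed points of degree $d$.
\item[(iii)] Each bundle is birational over $\P^1$ to the base change of the other by a separable $k$-morphism $\P^1\to\P^1$ of odd degree.
\end{itemize}
When they hold, one correspondence defined over $k$ induces isomorphisms $\CH_0(X_F)\simeq\CH_0(X'_F)$ for all fields $F\supset k$.
\end{theoremintro}

Such surfaces are usually not birational to each other; see Remark \ref{notbir}.

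The proof of Theorem \ref{main} uses only classical exceptional polynomials, and no classification of finite groups. Carlitz obtains a transposition from the behavior of $x^{q-2}$ at $0$, and this gives nothing for elements of higher degree. We observe instead that a sublinearized polynomial can multiply one coset of a subgroup of $\F_{q^d}^\times$, and its conjugates, by prescribed constants, while it fixes the rest of $\F_{q^d}$. Permutations that act on cosets by multiplication are well known \cite{wl}. What matters here is that these ones come from exceptional polynomials over $k$. The subgroup $\{\pm1\}$ gives the exchange of two Frobenius orbits, and most of the work consists in showing that the conjugates of these exchanges connect all the elements of a given degree.

Section \ref{sec1} introduces the permutation groups and the polynomials that we use. In Section \ref{sec2} we study their action on the elements of one fixed degree. We separate the degrees in Section \ref{sec3}, which proves Theorem \ref{main}. The last section deals with conic bundles and contains the proof of Theorem \ref{isog}.

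\section{Exceptional polynomials and the permutations they induce}\label{sec1}

From now on $q$ is odd. The \emph{degree} of an element of $\overline{k}$ is its degree over $k$, an \emph{orbit} is an orbit of $\sigma$ unless another group is named, and $\mu_e$ is the group of $e$-th roots of unity.

\subsection{Permutations commuting with Frobenius}

We begin with the groups in which we shall work.

\begin{definition}
Let $\Omega_d$ be the set of elements of degree $d$, and $W_d$ the group of permutations of $\Omega_d$ that commute with $\sigma$.

Choose representatives $x_1,\ldots,x_s$ for the orbits in $\Omega_d$. For $g\in W_d$, write $g(x_i)=\sigma^{r_i}(x_{\pi(i)})$, and set $\rho(g)=\sum r_i\in\Z/d\Z$. We denote by $W_d^0$ the kernel of $\rho$.

When $x,y\in\Omega_d$ lie in distinct orbits, the \emph{exchange} $\tau_{x,y}$ swaps $\sigma^i(x)$ and $\sigma^i(y)$ for all $i$, and fixes the other elements.
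\end{definition}

Thus $W_d=(\Z/d\Z)^s\rtimes\mathfrak{S}_s$, and $\rho$ is a homomorphism that does not depend on the representatives. Exchanges lie in $W_d^0$. Note also that $s\geq3$, since $q\geq3$.

\begin{lemma}\label{graph}
All exchanges are conjugate in $W_d^0$. A set $\mathcal{T}$ of exchanges generates $W_d^0$ as soon as the graph on $\Omega_d$ that joins $x$ to $y$ when $\tau_{x,y}\in\mathcal{T}$ is connected.
\end{lemma}

\begin{proof}
The group $W_d$ is transitive on the pairs $(x,y)$ lying in distinct orbits. So is $W_d^0$, because $\rho$ can be corrected on a third orbit. This gives the first assertion.

The graph is stable under $\sigma$. Lift a spanning tree of its quotient by $\sigma$, and take the vertices of this lift as representatives $x_i$. The exchanges given by its edges generate $\mathfrak{S}_s$. Every element of $\mathcal{T}$ has the form $\tau_{x_i,\sigma^r(x_j)}$. The exponents $r$ that occur generate a subgroup $J$ of $\Z/d\Z$, and the set of the $\sigma^r(x_i)$ with $r\in J$ is a union of components. Hence $J=\Z/d\Z$.

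The product of $\tau_{x_i,\sigma^r(x_j)}$ and $\tau_{x_i,x_j}$ is a vector of $(\Z/d\Z)^s$ with one entry $r$, one entry $-r$, and zeros elsewhere. These vectors and their conjugates under $\mathfrak{S}_s$ generate all the vectors of sum zero.
\end{proof}

\subsection{Monomials and sublinearized polynomials}

For $c\geq0$, let $L_c\subset\overline{k}$ be the field of elements whose degree is not divisible by $2^{c+1}$. An extension of $k$ in $\overline{k}$ admits a quadratic extension exactly when it lies in some $L_c$.

\begin{definition}
Fix $n\geq1$, and $c$ such that $2^{c+1}>n$. We denote by $\EE$ the set of separable polynomials in $k[x]$ that permute $L_c$, and by $\Gamma$ the set of permutations of $\Omega_1\cup\cdots\cup\Omega_n$ that they induce.
\end{definition}

A polynomial over $k$ maps every finite extension of $k$ into itself. If it is injective on $L_c$, it therefore permutes every field between $k$ and $L_c$, and preserves the degrees of the elements of $L_c$. Since $\EE$ is closed under composition, $\Gamma$ is a subgroup of $W_1\times\cdots\times W_n$. The affine maps over $k$ lie in $\EE$. The next two lemmas provide further elements.

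\begin{lemma}\label{power}
Let $N\geq1$, and let $a_0$ be prime to $N$ and congruent to $1$ modulo the largest power of $2$ that divides $N$. There is an odd integer $a\equiv a_0\bmod N$ such that $x^a\in\EE$.
\end{lemma}

\begin{proof}
Let $N'$ be the odd part of $N$. Take $j$ large, and set $F=\Q(\mu_{2^jN'})$. Let $\beta$ be the positive real root of $T^{2^{j-c}}-q$. For large $j$ the field $\Q(\beta)$ is not Galois over $\Q$, so that $\beta\notin F$.

Consider the element of $\Gal(F/\Q)$ given by $a_0$ modulo $N'$ and by $1$ modulo $2^j$. It has an extension to the Galois field $F(\beta)$ that moves $\beta$. As this extension fixes $\mu_{2^j}$, it moves all the roots of $T^{2^{j-c}}-q$. By Chebotarev's theorem, there is a prime $a\neq p$ with $a\equiv a_0\bmod N$ and $a\equiv1\bmod 2^j$, such that $q$ is not a $2^{j-c}$-th power modulo $a$.

The order of $q$ modulo $a$ is then divisible by $2^{c+1}$. This order is the degree of the nontrivial $a$-th roots of unity, so none of them lies in $L_c$. Thus $x^a$ is injective on $L_c$.
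\end{proof}

Now let $r=q^j$, let $m$ divide $r-1$, and let $A=\sum a_iT^i\in k[T]$. The associated sublinearized polynomial \cite{cohen} is
\[
f_{A}(x)=x\Big(\sum_i a_i\,x^{(r^i-1)/m}\Big)^m.
\]
It satisfies
\begin{equation}\label{semi}
f_A(y^m)=\big(A(\sigma^j)\,y\big)^m\qquad\text{for all }y\in\overline{k}.
\end{equation}

\begin{lemma}\label{sublin}
Fix $r$ and $m$ as above, and let $A_0,M\in k[T]$ be coprime, with $M\neq0$. There is a polynomial $A\equiv A_0\bmod M$ such that $f_A\in\EE$.
\end{lemma}

\begin{proof}
Set $c'=c+m$. All the $m$-th roots of elements of $L_c$ lie in $L_{c'}$.

By the prime number theorem for arithmetic progressions in $k[T]$ \cite[Theorem 4.8]{rosen}, the number of monic irreducible $A\equiv A_0\bmod M$ of degree $e$ is asymptotic to a positive constant times $q^e/e$. When $e$ runs through the powers of $2$, the $2$-adic valuation of $q^e-1$ tends to infinity. Hence only $o(q^e)$ elements of $\F_{q^e}^\times$ have an order that is not divisible by $2^{c'+1}$. We can therefore choose $A\equiv A_0\bmod M$ irreducible of degree at least $2$, with roots whose order is divisible by $2^{c'+1}$.

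If $\F_{q^s}\subset L_{c'}$, then $A$ is prime to $T^s-1$, and $A(\sigma^j)$ is invertible on $\F_{q^s}$. Thus $A(\sigma^j)$ is injective on $L_{c'}$. It commutes with multiplication by $\mu_m\subset\F_r$.

Let $x=y^m$ and $x'=y'^m$ be elements of $L_c$ with $f_A(x)=f_A(x')$. From \eqref{semi} we get $A(\sigma^j)y=A(\sigma^j)(\zeta y')$ for some $\zeta\in\mu_m$. Hence $y=\zeta y'$, and $x=x'$. Finally, $f_A$ is separable because $f_A'(0)=a_0^m\neq0$.
\end{proof}

\subsection{The action on a finite extension}\label{maps}

Fix $d\leq n$, and set
\[
Q=q^d,\qquad K=\F_Q,\qquad N=Q-1.
\]
We denote by $\chi$ the quadratic character of $K$, and by $H$ the image of $\Gamma$ in $W_d$. We shall use two special cases of Lemma \ref{sublin}.

\begin{lemma}\label{coset}
Let $e$ divide $N$, let $\omega\in\mu_e$, and let $x\in K^\times$ satisfy $k(x^e)=K$. Some element of $\EE$ multiplies the coset $\sigma^i(x\mu_e)$ by $\sigma^i(\omega)$ for every $i$, and fixes all the other elements of $K$.
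\end{lemma}

We denote the resulting element of $H$ by $C(x,e,\omega)$.

\begin{proof}
Take $r=Q$ and $m=N/e$. Then $f_A(z)=zA(z^e)^m$ for $z\in K$. Write $\omega=\lambda^m$ with $\lambda\in K^\times$. Since $k(x^e)=K$, we can prescribe $A$ modulo $T^N-1$ so that $A(x^e)=\lambda$, and so that $A$ takes the value $1$ at the elements of $K^\times$ that are not conjugate to $x^e$.
\end{proof}

\begin{lemma}\label{squares}
Let $u$ be a unit of $k[T]/(T^d-1)$. Some element of $\EE$ sends $y^2$ to $(u(\sigma)y)^2$ for all $y\in K$, and fixes all the non-squares of $K$.
\end{lemma}

We denote the resulting element of $H$ by $B(u)$.

\begin{proof}
Take $r=q$, $m=2$, and $A\equiv u\bmod T^d-1$, $A\equiv1\bmod T^d+1$. A non-square of $K$ has the form $y^2$ with $\sigma^d(y)=-y$, so \eqref{semi} gives both assertions.
\end{proof}

\section{Construction of permutations in a fixed degree}\label{sec2}

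We keep the notation of Section \ref{maps}. The aim of this section is to prove the following

\begin{proposition}\label{fixed}
The group $H$ contains $W_d^0$.
\end{proposition}

Let $\sim$ be the equivalence relation on $\Omega_d$ generated by the pairs $(x,y)$ such that $\tau_{x,y}\in H$. By Lemma \ref{graph}, it suffices to show that $\sim$ has only one class.

The group $H$ preserves $\sim$. We shall often use the following consequence.
\begin{equation}\label{principle}
\text{If $h\in H$ fixes an element of the class of $x$, then $h(x)\sim x$.}
\end{equation}
If $x\neq0$ and $k(x^2)=K$, then $x$ and $-x$ are not conjugate, and $C(x,2,-1)=\tau_{x,-x}$. Conjugating by a translation, we obtain
\begin{equation}\label{edge}
t+x\sim t-x\qquad\text{for } t\in k,\ x\neq 0,\ k(x^2)=K.
\end{equation}

\subsection{Degrees one and two}

When $d=1$, the relations \eqref{edge} already join any two elements of $k$.

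Let $d=2$, and let $x\in\Omega_2$ have trace $a$. From \eqref{edge} we have $x\sim s-x$ for all $s\in k$ other than $a$. Given $t\in k$, choose $s\notin\{a,a+t\}$. Then $s+t$ is not the trace of $s-x$, and
\[
x\sim s-x\sim (s+t)-(s-x)=x+t.
\]
Thus every class is stable under translations.

Now take $x$ with $a\neq0$. The element $x^{q-1}$ has norm $1$ and differs from $\pm1$, so it generates $K$. For $\omega\in k^\times$, the permutation $C(x,q-1,\omega)$ moves only elements of $k^\times x\cup k^\times\sigma(x)$. It therefore fixes $x+t$ for $t\notin\{0,-a\}$, and \eqref{principle} gives $\omega x\sim x$. The class of $x$ contains $k^\times x+k=\Omega_2$.

\subsection{Degree at least three}\label{big}

By Zsigmondy's theorem \cite{zsig}, since $q$ is odd and $d\geq3$, there is a prime $\ell$ modulo which $q$ has order exactly $d$. We have $\ell\equiv1\bmod d$, so that $\ell>d$ and $\ell\geq5$. Write
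\[
N=\ell^vn_0,\qquad \ell\nmid n_0.
\]
The integer $n_0$ is even, $k^\times\subset\mu_{n_0}$, and the squares of $K$ in $\mu_{n_0}$ form the group $\mu_{n_0/2}$.

For $1\leq i\leq v$, let $U_i$ be the set of elements of $K^\times$ whose order has $\ell$-part $\ell^i$. These elements have degree $d$. We set $U=U_v$; its complement in $K^\times$ has $N/\ell\leq N/5$ elements.

Our plan is to show that $U$ lies in one class, and then that $H$ can move every element of $\Omega_d$ into $U$.

\begin{lemma}\label{trans}
Each $U_i$ lies in one $H$-orbit. Moreover, the subgroup of $H$ that preserves $U$ and $\chi$ is transitive on the squares of $U$, and on the non-squares of $U$.
\end{lemma}

\begin{proof}
Write $K^\times=\mu_{\ell^v}\times\mu_{n_0}$. Lemma \ref{power} provides monomials that act trivially on the second factor, and by any automorphism on the first. They preserve $U$ and $\chi$. For $x\in U_i$, the permutation $C(x,n_0,\omega)$ multiplies $x$ by an arbitrary $\omega\in\mu_{n_0}$. This gives the first assertion. For the second, use $C(x,n_0/2,\omega)$ instead, which preserves $U$ and $\chi$.
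\end{proof}

\begin{lemma}\label{opposite}
Every $x\in U$ is equivalent to some $x'\in U$ with $\chi(x')=-\chi(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{trans}, it suffices to find one such pair. We first look for $z\in K$ with
\[
\chi(1-z^2)=-1,\qquad 1+z\in U,\qquad k(z^2)=K.
\]
Since $\sum_z\chi(1-z^2)=-\chi(-1)$, at least $(Q-3)/2$ elements satisfy the first condition. The second excludes at most $N/\ell$ of them. The third excludes at most $2\sum_{1\leq j\leq d/2}q^j<3\sqrt{Q}$. For $Q\geq125$ we have
\[
\frac{Q-3}{2}>\frac{Q-1}{5}+3\sqrt{Q}.
\]
The remaining cases are $Q=27$ and $Q=81$. In the first, at most $2+3$ elements are excluded out of at least $12$. In the second, at most $16+17$ are excluded out of at least $39$. So $z$ exists.

Set $y=1+z$ and $y'=1-z$. They have opposite characters, and $y\sim y'$ by \eqref{edge}. If $y'\in U$, we are done. Otherwise, choose a non-square $\omega\in\mu_{n_0}$. The permutation $C(y,n_0,\omega)$ moves only elements of $U$, so it fixes $y'$. By \eqref{principle}, the pair $(y,\omega y)$ is as required.
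\end{proof}

When $e$ divides $N/2$, the permutation $C(x,e,\omega)$ moves only elements with the same character as $x$. Hence Lemma \ref{opposite} and \eqref{principle} give
\begin{equation}\label{mult}
\omega x\sim x\qquad\text{for } x\in U,\ e\mid N/2,\ k(x^e)=K,\ \omega\in\mu_e.
\end{equation}

These relations are enough when $\mu_{n_0}$ generates $K$. The other case requires an estimate. Recall that $y\in K$ is \emph{normal} when its conjugates form a basis of $K$ over $k$. By the normal basis theorem, the normal elements form one orbit under the units of $k[T]/(T^d-1)$. Their number is $Q\prod_g(1-q^{-\deg g})$, where $g$ runs through the distinct irreducible factors of $T^d-1$.

\begin{lemma}\label{normal}
If $k(\mu_{n_0})\neq K$, then more than $Q/2$ elements of $K$ are normal, and $d$ is odd.
\end{lemma}

\begin{proof}
Write $k(\mu_{n_0})=\F_{q^j}$, with $j$ a proper divisor of $d$. The quotient $N/(q^j-1)$ is a power of $\ell$, and it is congruent to $d/j$ modulo $q-1$. In particular $d/j$ is odd. Let $\lambda$ be a prime factor of $d/j$. Since $\lambda\leq d<\ell$, the same congruence shows that $\lambda\nmid q-1$.

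Let $\lambda^b\geq3$ be the largest power of $\lambda$ that divides $d$; it does not divide $j$. By Zsigmondy's theorem, $q$ has order $\lambda^b$ modulo some prime. This prime divides $N$ but not $q^j-1$, so it equals $\ell$. Hence $d=\lambda^b$, which is odd.

If $\lambda=p$, the proportion of normal elements is $1-1/q\geq2/3$. Otherwise, let $o\geq2$ be the order of $q$ modulo $\lambda$. The factors $g\neq T-1$ have degrees of the form $s=o\lambda^i$. As $d$ is prime to $q-1$, the number of those of degree $s$ is at most
\[
\frac{\gcd(d,q^s-1)}{s}\leq\frac{q^s-1}{(q-1)s}.
\]
It follows that
\[
\sum_{g\neq T-1}q^{-\deg g}\leq\frac{1}{(q-1)\,o}\cdot\frac{\lambda}{\lambda-1}.
\]
For $q\geq5$ the right hand side is at most $3/16$. For $q=3$ we have $\lambda\geq5$ and $o\geq3$, and it is at most $5/24$. In both cases the proportion of normal elements is at least $\frac23\cdot\frac{19}{24}>\frac12$.
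\end{proof}

\begin{lemma}\label{oneclass}
The set $U$ lies in one class.
\end{lemma}

\begin{proof}
By Lemma \ref{opposite}, it suffices to treat either the squares or the non-squares of $U$.

Assume first that $k(\mu_{n_0})=K$, and let $x$ generate $K^\times$. Then $x^{\ell^v}$ generates $\mu_{n_0}$, and \eqref{mult} with $e=\ell^v$ shows that the class of $x$ contains $x\mu_{\ell^v}$. Now apply \eqref{mult} with $e=n_0/2$ to the elements of $x\mu_{\ell^v}\cap U$. We obtain all the non-squares of $U$.

Assume now that $k(\mu_{n_0})\neq K$. Let $H^+\subset H$ be the subgroup that preserves $\chi$. By Lemma \ref{trans}, the squares of $U$ lie in one $H^+$-orbit $O$, and $\#O\leq N/2$. By Lemma \ref{normal}, there is a normal element $y\in U$. Its square lies in $U$, so it is equivalent to a non-square.

The permutations $B(u)$ lie in $H^+$ and fix the non-squares. By \eqref{principle}, the squares of all the normal elements lie in $O$ and in the class of $y^2$. There are more than $Q/4>\#O/2$ of them. Since $H^+$ is transitive on $O$, all the classes of the restriction of $\sim$ to $O$ have the same size. Hence there is only one.
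\end{proof}

\begin{lemma}\label{meets}
Every $H$-orbit in $\Omega_d$ meets $U$.
\end{lemma}

\begin{proof}
Let $O$ be an $H$-orbit. If some $x\in O$ has order prime to $\ell$, then $k(x^{\ell^v})=k(x)=K$. For a generator $\omega$ of $\mu_{\ell^v}$, the permutation $C(x,\ell^v,\omega)$ sends $x$ into $U$.

Otherwise, let $i\geq1$ be the largest integer such that $O$ meets $U_i$, and set $\Delta=\mu_{\ell^in_0}$. By Lemma \ref{trans} we have $U_i\subset O\subset\Delta$. We show that $\Delta=K^\times$, by a standard argument on sets that are almost closed under addition.

For $z\in K$, set $\delta(z)=\#\big((\Delta+z)\setminus\Delta\big)/\#\Delta$. This function is subadditive, and invariant under multiplication by $\Delta$. Since $O+1=O$ and $\#(\Delta\setminus O)\leq\#\Delta/\ell$, we have $\delta\leq1/5$ on $\Delta$. As $-1\in\Delta$, the set where $\delta<1$ is
\[
D=\Delta-\Delta=\Delta+\Delta.
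\]
Thus $\delta\leq2/5$ on $D$, and $\delta\leq4/5$ on $D+D$, so that $D+D\subset D$. It follows that $D$ is a subring of $K$. It contains $\Delta$, hence $k^\times$ and an element of degree $d$. Therefore $D=K$, and
\[
(\#\Delta)^2=\sum_{z\in K}\#\big(\Delta\cap(\Delta+z)\big)\geq\frac35\,Q\,\#\Delta.
\]
The subgroup $\Delta$ contains more than half of $K^\times$. So $\Delta=K^\times$ and $i=v$.
\end{proof}

We can now finish the proof of Proposition \ref{fixed}. The class that contains $U$ has more than half of the elements of $\Omega_d$, so it is stable under $H$. By Lemma \ref{meets}, it is all of $\Omega_d$. \qed

\section{Construction of polynomials with prescribed values}\label{sec3}

In this section we act on $\Omega_d$ without disturbing the elements of smaller degree. Let $\Gamma_d\subset\Gamma$ be the subgroup that fixes $\Omega_1\cup\cdots\cup\Omega_{d-1}$ pointwise, and let $H_d$ be its image in $W_d$. This is a normal subgroup of $H$.

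\begin{lemma}\label{kernel}
The group $H_d$ contains $W_d^0$.
\end{lemma}

\begin{proof}
For $d=1$ this is Proposition \ref{fixed}. Let $d\geq2$. By that proposition and Lemma \ref{graph}, it suffices to find one exchange in $H_d$.

Let $x$ generate $K^\times$, and let $g$ be the minimal polynomial of $x^2$. The order $N/2$ of $x^2$ divides none of the integers $s_j=j(q^j-1)$ with $1\leq j<d$. This is clear for $d=2$, and for $d\geq3$ the prime $\ell$ of Section \ref{big} divides $N/2$ but not $s_j$. In particular $k(x^2)=K$, and $g$ is prime to
\[
M_1=\frac{T^N-1}{g}\prod_{j<d}(T^{s_j}-1).
\]
Apply Lemma \ref{sublin} with $r=Q$ and $m=N/2$, requiring that $A\equiv1\bmod M_1$ and that $A(x^2)$ be a non-square of $K$. As in Lemma \ref{coset}, the polynomial $f_A$ induces $\tau_{x,-x}$ on $\Omega_d$.

Now let $z=y^m\neq0$ have degree $j<d$. We have $\sigma^{dj}(y)=\eta y$, where $\eta=z^{(Q^j-1)/m}$ lies in $\F_{q^j}^\times$. Hence $\sigma^{ds_j}(y)=y$, and $A(\sigma^d)y=y$. By \eqref{semi}, $f_A$ fixes $z$. It also fixes $0$.
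\end{proof}

\begin{lemma}\label{rotation}
If $p\nmid d$, then $H_d=W_d$.
\end{lemma}

\begin{proof}
We may assume $d\geq2$. By Lemma \ref{kernel}, it suffices to find $h\in H_d$ such that $\rho(h)$ generates $\Z/d\Z$.

Let $g$ be an irreducible factor of the $d$-th cyclotomic polynomial over $k$. The $k[\sigma]$-module $K$ splits as $V\oplus V'$, where $V$ is identified with the field $k[T]/(g)$, and $V'$ is killed by $(T^d-1)/g$. Let $\gamma$ generate $V^\times$. Apply Lemma \ref{sublin} with $r=q$ and $m=1$, requiring that $A\equiv\gamma\bmod g$, and that $A\equiv1$ modulo $(T^d-1)/g$ and modulo all the $T^j-1$ with $j<d$. We get an element $h\in H_d$ that acts by $(y,y')\mapsto(\gamma y,y')$.

On $V$, the map $\sigma$ is multiplication by an element of order $d$. Set $s=\#V^\times/d$. Then multiplication by $\gamma^s$ equals $\sigma^b$ on $V$, for some $b$ prime to $d$. The pairs $(\gamma^i,y')$, with $0\leq i<s$ and $y'\in V'$, represent the orbits in $V^\times\times V'\subset\Omega_d$, and $h$ fixes the other elements of $\Omega_d$.

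For $i<s-1$, the permutation $h$ sends $(\gamma^i,y')$ to another representative. It sends $(\gamma^{s-1},y')$ to $\sigma^b(1,\sigma^{-b}y')$. Thus $\rho(h)=b\cdot\#V'$, which is prime to $d$ because $\#V'$ is a power of $p$.
\end{proof}

Theorem \ref{main} now follows by treating the degrees in increasing order.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $n$ that bounds the degrees of the elements of $S$, and then $c$ such that $2^{c+1}>n$ and $L\subset L_c$. The elements of $\EE$ permute $L$.

Since $w$ is injective and commutes with $\sigma$, it preserves degrees. Its restriction to $S\cap\Omega_d$ therefore extends to some $w_d\in W_d$. For each multiple $d\leq n$ of $p$, choose an orbit $O_d\subset\Omega_d$, disjoint from $S$ if possible. Call an element of $W_d$ \emph{admissible} if it equals $w_d$ or, when $p\mid d$, if it has the form $w_d\circ t$, where $t$ acts by a power of $\sigma$ on $O_d$ and trivially elsewhere.

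Assume that $g\in\Gamma$ is admissible on $\Omega_j$ for all $j<d$. By Lemmas \ref{kernel} and \ref{rotation}, the coset $g|_{\Omega_d}H_d$ contains an admissible element. Indeed, when $p\mid d$, the invariant $\rho$ takes all values on the admissible elements. Hence there is an $h\in\Gamma_d$ such that $gh$ is admissible on $\Omega_j$ for all $j\leq d$.

By induction, some $f\in\EE$ is admissible in all degrees up to $n$. It satisfies the first assertion. Under the hypothesis of the second, all the $O_d$ are disjoint from $S$, and $f=w$ on $S$.
\end{proof}

\section{Conic bundles with the same zeta function}\label{sec4}

The aim of this section is to prove Theorem \ref{isog}.

\subsection{Singular fibers and zeta functions}

A \emph{conic bundle} is a smooth projective surface $X$ over $k$, with a morphism to $\P^1$ whose generic fiber is a smooth conic. It is \emph{relatively minimal} when no Galois stable set of disjoint exceptional curves lies in its fibers. Each singular fiber is then a pair of lines, conjugate over the quadratic extension of the residue field.

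The generic fiber is determined by its class $\alpha\in\Br(k(t))[2]$. By class field theory, $\alpha$ is determined by the finite set $\Sigma$ of closed points $y$ where $\inv_y(\alpha)=1/2$. For a relatively minimal bundle, $\Sigma$ is the set of points with a singular fiber.

Let $y\in\Sigma$ have degree $d$. When $d\mid s$, it gives $d$ fibers over $\F_{q^s}$, each with $1+q^s+(-1)^{s/d}q^s$ rational points. This yields the known formula (see \cite{ryb})
\begin{equation}\label{zeta}
Z(X,T)^{-1}=(1-T)(1-qT)^2(1-q^2T)\prod_{y\in\Sigma}\big(1+(qT)^{\deg y}\big).
\end{equation}

Let $\varphi:\P^1\to\P^1$ be finite and separable. Let $y$ be a closed point of the source, with ramification index $e_y$ and residue degree $f_y$. We have
\begin{equation}\label{pull}
\inv_y(\varphi^*\alpha)=e_yf_y\,\inv_{\varphi(y)}(\alpha).
\end{equation}
For the polynomials of Theorem \ref{main}, the parity of $e_yf_y$ is easy to describe.

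\begin{lemma}\label{parity}
Let $\varphi\in k[x]$ be separable and permute $L_c$. Then $\varphi$ has odd degree, and $e_yf_y$ is odd exactly when the residue field of $y$ lies in $L_c$.
\end{lemma}

\begin{proof}
Let $\theta\in L_c$. The polynomial $\varphi-\theta$ has exactly one root $\theta'$ in $L_c$, and $k(\theta')=k(\theta)$. Its other irreducible factors over $k(\theta)$ have even degree, since $L_c$ contains all the extensions of odd degree of $k(\theta)$. Hence the multiplicity of $\theta'$ has the same parity as $\deg\varphi$.

As $\varphi$ is separable and $L_c$ is infinite, this multiplicity is $1$ for some $\theta$. So $\deg\varphi$ is odd, and the multiplicity is odd for every $\theta$. At infinity we have $e_yf_y=\deg\varphi$.

Finally, let the residue field of $y$ not lie in $L_c$, and let that of $\varphi(y)$ lie in $L_c$. Then $f_y$ is even, as we have just seen. This proves the lemma for all points $y$ above $\P^1(L_c)$. The statement is to be read for these points only, and we use no others.
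\end{proof}

We now prove the equivalence in Theorem \ref{isog}. Let $\alpha'$ and $\Sigma'$ be attached to $X'$.

\begin{proof}[Proof of the equivalence]
A product $\prod_i(1+u^{d_i})$ determines the integers $d_i$. Indeed, its lowest nonconstant term gives the smallest one with its multiplicity, and one concludes by induction. Thus (i) and (ii) are equivalent by \eqref{zeta}.

Assume (ii). After a change of coordinate on the base of $X'$, the point $\infty$ lies in both of $\Sigma$, $\Sigma'$ or in neither. Choose $c$ such that $L_c$ contains the residue fields of all their points. By the first assertion of Theorem \ref{main}, there is a separable $\varphi\in k[x]$ that permutes $L_c$ and maps $\Sigma'$ onto $\Sigma$.

By \eqref{pull}, the class $\varphi^*\alpha$ can have a nonzero invariant only at points above $\Sigma$. By Lemma \ref{parity}, it has one exactly at those whose residue field lies in $L_c$, that is, at the points of $\Sigma'$. Hence $\varphi^*\alpha=\alpha'$, and $X'$ is birational over $\P^1$ to the base change of $X$ by $\varphi$. The degree of $\varphi$ is odd. Exchanging $X$ and $X'$, we get (iii).

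Assume (iii), and let $\varphi$ be of odd degree with $\varphi^*\alpha=\alpha'$. By \eqref{pull}, $\varphi$ maps $\Sigma'$ into $\Sigma$. This map is onto, because the integers $e_yf_y$ in a fiber have an odd sum. It does not increase degrees. There is a map with the same properties from $\Sigma$ onto $\Sigma'$. Both maps are therefore bijections that preserve degrees, which is (ii).
\end{proof}

\subsection{Zero-cycles}

It remains to prove the last assertion of Theorem \ref{isog}. We denote by $A_0\subset\CH_0$ the group of classes of degree zero. We use the theorem of Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite{ctss}: the torsion subgroup of $\CH^2$ of a smooth projective geometrically integral variety over a finite field is finite.

\begin{proof}[End of the proof of Theorem \ref{isog}]
For large $s$, the constant field extension of degree $2^s$ kills $\alpha$ and $\alpha'$, so $X$ and $X'$ become rational over it. By restriction and corestriction, $2^s$ kills $A_0(X_F)$ and $A_0(X'_F)$ for every $F$.

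The group $\CH^2(X\times X)$ is finitely generated. Indeed, the same group over $\overline{k}$ is finitely generated, because $X$ is geometrically rational. The kernel of the base change is torsion, hence finite. Let $R$ be the quotient of the ring of correspondences $\CH^2(X\times X)$ by the ideal of those that act trivially on all the $A_0(X_F)$. It is finitely generated as a group and killed by $2^s$, so it is finite.

From (iii) we get dominant rational maps $g:X'\dashrightarrow X$ and $h:X\dashrightarrow X'$ of odd degrees. Let $g_*$, $h_*$ be the correspondences given by the closures of their graphs, and $g^*$, $h^*$ the transposes. Any zero-cycle can be moved into a given dense open set. Hence $g_*g^*$ and $h_*h^*$ act on Chow groups of zero-cycles as $\deg g$ and $\deg h$.

In particular $h_*:A_0(X_F)\to A_0(X'_F)$ is onto. Moreover, in $R$ we have
\[
(g_*h_*)(h^*g^*)=\deg g\cdot\deg h,
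\]
which is a unit. As $R$ is finite, $g_*h_*$ is a unit, and $h_*$ is injective on $A_0(X_F)$.

Finally, $h_*$ preserves degrees, and $X(k)\neq\emptyset$ because a conic over $k$ has a rational point. So $h_*:\CH_0(X_F)\to\CH_0(X'_F)$ is an isomorphism.
\end{proof}

\begin{remark}\label{notbir}
This isomorphism is in general not explained by a birational map. When $\sum_{y\in\Sigma}\deg y\geq8$, birational maps between relatively minimal conic bundles respect the fibrations \cite{isk}. The birational class of $X$ then determines $\Sigma$ up to the finite group $\mathrm{PGL}_2(k)$, whereas its zeta function records only the degrees of the points of $\Sigma$.
\end{remark}

\end{document}
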